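\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=black]{hyperref}
\allowdisplaybreaks

\def\C{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\E{\mathbb{E}}
\def\cE{\mathcal{E}}
\def\cP{\mathcal{P}}
\def\bS{\mathbf{S}}
\def\bG{\mathbf{G}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Lip}{\operatorname{Lip}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{defn}{Definition}
\newtheorem{rem}{Remark}
\newtheorem{ex}{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Spectral moments for arbitrary weights]{Spectral moments of complex and symplectic non-Hermitian ensembles with arbitrary weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

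\begin{abstract}
Akemann, Byun and Oh evaluated the mixed spectral moments of random normal matrix ensembles and planar symplectic ensembles whose planar orthogonal polynomials obey a three-term recurrence. They found that a holomorphic moment of the symplectic ensemble with $N$ points is half that of the complex ensemble with $2N$ points, plus a correction. We remove the recurrence, extend the decomposition to all mixed moments, and determine how large the correction can be. For every weight, the correction to a moment of degree $p$ is at most $C_pR^p\min\{N,\log(2R/\eta)\}$. Here $R$ is an effective radius, and $\eta$ measures how closely polynomials can concentrate on the real axis. For every nonconstant moment this bound is optimal up to the constant, simultaneously in $N$ and $\eta$. In particular, the correction is $O(\log N)$ for all H\"older continuous potentials of superlogarithmic growth, with no assumption on the droplet. The proof rests on a perturbation result for matrices whose self-commutator has at most one negative eigenvalue.
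\end{abstract}

\maketitle

\section{Introduction}

Spectral moments have been a basic tool of random matrix theory since Wigner's proof of the semicircle law \cite{Wi58}, and their exact values carry much structure, as the work of Harer and Zagier \cite{HZ86} shows. One such structure links different symmetry classes. For Hermitian ensembles whose weight has a rational logarithmic derivative, the symplectic kernel is a finite rank perturbation of a unitary one \cite{Wi99}. For the classical weights, this expresses symplectic moments through unitary moments and a correction term \cite{MS11}.

The non-Hermitian counterpart is due to Akemann, Byun and Oh \cite[Theorem 2.1]{ABO25}; see \cite{BF25} for background. They evaluate the mixed moments in the symmetry classes of the complex and symplectic Ginibre ensembles, assuming that the planar orthogonal polynomials satisfy a three-term recurrence. They separate off a correction term for the holomorphic moments, and for mixed moments in the elliptic Ginibre case. The recurrence is what makes the skew-orthogonal polynomials of \cite{AEP22} available, but a generic planar weight does not have one.

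For other weights, skew-orthogonal polynomials have been constructed in special cases \cite{ABN24}. For confining potentials, the two classes are known to agree to leading order by potential theory \cite{BC12}, and finer expansions are available for radial potentials \cite{BKS23}. Our aim is a comparison of the two classes that holds for every weight and every $N$, and that cannot be improved.

\medskip

Let us fix the models. A \emph{weight} is a measurable function $\omega\ge0$ on $\C$ with $\omega(\bar z)=\omega(z)$, such that $d\mu=\omega\,dA$ is nonzero and has finite moments of all orders. Here $dA=d^2z/\pi$. The complex and symplectic ensembles are
\begin{align}
d\mathbf P_N^{\C}&=\frac1{Z_N^{\C}(\mu)}\prod_{j<k}|z_j-z_k|^2\prod_{j=1}^Nd\mu(z_j),\\
d\mathbf P_N^{\HH}&=\frac1{Z_N^{\HH}(\mu)}\prod_{j<k}|z_j-z_k|^2|z_j-\bar z_k|^2\prod_{j=1}^N|z_j-\bar z_j|^2\,d\mu(z_j).\label{sympl}
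\end{align}

\begin{defn}
For integers $p_1,p_2\ge0$, the \emph{spectral moments} are
\[
M^{\C}_{p_1,p_2,N}:=\E_N^{\C}\sum_{j=1}^Nz_j^{p_1}\bar z_j^{p_2},\qquad
M^{\HH}_{p_1,p_2,N}:=\E_N^{\HH}\sum_{j=1}^Nz_j^{p_1}\bar z_j^{p_2}.
\]
The \emph{correction} associated with a function $f$ of polynomial growth is
\[
\cE_N(f):=2\,\E_N^{\HH}\sum_{j=1}^Nf(z_j)-\E_{2N}^{\C}\sum_{j=1}^{2N}f(z_j).
\]
We write $\cE_{p_1,p_2,N}:=\cE_N(z^{p_1}\bar z^{p_2})$, so that
\[
M^{\HH}_{p_1,p_2,N}=\tfrac12M^{\C}_{p_1,p_2,2N}+\tfrac12\cE_{p_1,p_2,N}.
\]
\end{defn}

In \cite{ABO25} the measure is assumed to have real moments. Symmetrising such a measure changes none of its moments, so our setting covers theirs.

We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the inner product and norm of $L^2(\mu)$. The monic orthogonal polynomials $p_k$ have real coefficients, and we put $h_k:=\|p_k\|^2$. Let $\cP_n$ be the space of complex polynomials of degree less than $n$. Throughout, $y:=\im z$, and $P$ is the orthogonal projection onto $\cP_{2N}$. We set
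\begin{equation}\label{toeplitz}
T_f:=Pf|_{\cP_{2N}},\qquad Y:=T_y.
\end{equation}

\section{Main results}

The results are arranged as follows.
\begin{itemize}
\item Theorem~\ref{thm:exact} evaluates the moments and the correction for an arbitrary weight.
\item Theorem~\ref{thm:bound}, our main result, bounds the correction for an arbitrary weight. Corollary~\ref{cor:examples} applies it to standard families.
\item Theorem~\ref{thm:sharp} shows that this bound is optimal.
\end{itemize}

\subsection{Spectral moments without a recurrence relation}

For any weight, define real numbers $(A^p)^j_k$ by
\[
z^pp_k(z)=\sum_{j=0}^{k+p}(A^p)^j_k\,p_j(z),
\]
with $(A^p)^j_k=0$ for $j>k+p$. For $j,k\ge0$ put
\[
\bG^{p_1,p_2}_{j,k}:=\sum_{l\ge0}h_l\,(A^{p_1})^l_k(A^{p_2})^l_j,\qquad
\bS^{p_1,p_2}_{j,k}:=\bG^{p_1+1,p_2}_{j,k}-\bG^{p_1,p_2+1}_{j,k}.
\]
In particular, $\bS_{j,k}:=\bS^{0,0}_{j,k}=h_j(A^1)^j_k-h_k(A^1)^k_j$. Without subscripts, $\bG^{p_1,p_2}$, $\bS^{p_1,p_2}$ and $\bS$ denote the matrices with indices $0\le j,k<2N$.

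\begin{thm}[\textbf{Evaluation for arbitrary weights}]\label{thm:exact}
Let $\omega$ be any weight.
\begin{itemize}
\item \textup{\textbf{(Complex ensemble)}} We have
\begin{equation}\label{exactC}
M^{\C}_{p_1,p_2,N}=\sum_{k=0}^{N-1}\ \sum_{j=0}^{k+\min(p_1,p_2)}\frac{h_j}{h_k}(A^{p_1})^j_k(A^{p_2})^j_k.
\end{equation}
\item \textup{\textbf{(Symplectic ensemble)}} Both $\bS$ and $Y$ are invertible, and
\begin{align}
M^{\HH}_{p_1,p_2,N}&=\tfrac12\Tr\big(\bS^{-1}\bS^{p_1,p_2}\big),\label{exactH}\\
\cE_{p_1,p_2,N}&=\Tr\big(Y^{-1}Py\,(1-P)\,z^{p_1}\bar z^{p_2}P\big).\label{exactE}
\end{align}
For the holomorphic moments, with $\theta_{k,l}:=\sum_{j<2N}(\bS^{-1})_{k,j}\bS_{j,l}$,
\begin{equation}\label{exactHol}
M^{\HH}_{p,0,N}=\frac12M^{\C}_{p,0,2N}+\frac12\sum_{0\le k<2N\le l\le k+p}\theta_{k,l}\,(A^p)^l_k.
\end{equation}
\end{itemize}
\end{thm}

\begin{rem}\label{rem:three}
Suppose that $zp_k=p_{k+1}+b_kp_k+c_kp_{k-1}$. By \cite[Theorem 3.1]{AEP22}, the skew-orthogonal polynomials are $q_{2k+1}=p_{2k+1}$ and $q_{2k}=\sum_{j\le k}\mu_{k,j}p_{2j}$, where
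\[
\mu_{k,j}=\prod_{l=j}^{k-1}\lambda_l,\qquad
\lambda_l=\frac{h_{2l+2}-c_{2l+2}h_{2l+1}}{h_{2l+1}-c_{2l+1}h_{2l}}.
\]
In this basis $\bS$ consists of $2\times2$ diagonal blocks, and \eqref{exactH} becomes the sum over skew-orthogonal polynomials evaluated in \cite[Theorem 2.1]{ABO25}. Moreover $\theta_{2j,2N}=-\mu_{N,j}$, and the other $\theta_{k,l}$ in \eqref{exactHol} vanish. This is the holomorphic formula of that theorem.
\end{rem}

Theorem~\ref{thm:exact} is the elementary part of this paper. The holomorphic case of \eqref{exactC} appears in \cite{Ha18}, and \eqref{exactH} is a form of the known expression of the kernel of \cite{Ka02} through the inverse skew moment matrix \cite[Appendix A]{AB07}. The difficulty is that, without a recurrence, $\bS^{-1}$ is a full matrix with no product formula. The identities alone therefore do not tell us whether the correction is small.

\subsection{Size of the correction}

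Given $N\ge1$ and $p\ge0$, let $R,\eta>0$ be any numbers such that all polynomials $g$ satisfy
\begin{align}
\|zg\|\le R\|g\|,\quad \|zyg\|&\le R\|yg\| &&\text{if }\deg g\le 3N+p,\label{R}\\
\|yg\|&\ge\eta\|g\| &&\text{if }\deg g<2N.\label{eta}
\end{align}
These are not assumptions on the weight: such numbers always exist, since the spaces are finite dimensional. Necessarily $\eta\le R$. If $\omega$ is supported in $\{|z|\le R\}$, then \eqref{R} holds.

\begin{thm}[\textbf{Universal bound on the correction}]\label{thm:bound}
Let $p=p_1+p_2$. For every weight and every $N\ge1$,
\begin{equation}\label{main}
\Big|M^{\HH}_{p_1,p_2,N}-\frac12M^{\C}_{p_1,p_2,2N}\Big|\le C_p\,R^p\min\Big\{N,\ \log\frac{2R}{\eta}\Big\},
\end{equation}
where $C_p$ depends only on $p$. Moreover, there is an absolute constant $C$ such that every real $f\in C^2(\C)$ supported in $\{|z|\le3R\}$ satisfies
\begin{equation}\label{smooth}
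|\cE_N(f)|\le CR^2\|\nabla^2f\|_\infty\log\frac{2R}{\eta}.
\end{equation}
\end{thm}

The moments themselves can be of order $NR^p$. The point of \eqref{main} is that its second alternative involves neither $N$ explicitly nor any regularity of $\omega$.

\begin{cor}[\textbf{Large-$N$ behaviour}]\label{cor:examples}
Fix $p_1,p_2$.
\begin{itemize}
\item[\textup{(i)}] If the weights, which may depend arbitrarily on $N$, are supported in a fixed compact subset of $\C\setminus\mathbb R$, then $\cE_{p_1,p_2,N}=O(1)$.
\item[\textup{(ii)}] Let $\omega=e^{-NQ}$, where $Q(\bar z)=Q(z)$, $Q$ is locally H\"older continuous, and $Q(z)/\log|z|\to\infty$ as $z\to\infty$. Then $\cE_{p_1,p_2,N}=O(\log N)$.
\item[\textup{(iii)}] Let $\omega$ be a fixed weight that vanishes outside a bounded convex domain $\Omega$, with $\omega^{1+s},\omega^{-s}\in L^1(\Omega)$ for some $s>0$. Then $\cE_{p_1,p_2,N}=O(\log N)$.
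\end{itemize}
\end{cor}

In (ii) the droplet may be disconnected or singular. Part (iii) includes the planar Gegenbauer weights of \cite{ABO25} with fixed parameters.

\subsection{Optimality}

For weights supported in $\{|z|\le1,\ |y|\ge\delta\}$ we may take $R=1$ and $\eta=\delta$. The next theorem thus matches \eqref{main}.

\begin{thm}[\textbf{Optimality of the bound}]\label{thm:sharp}
For every $(p_1,p_2)\ne(0,0)$ there are $c,\delta_0>0$ with the following property. For all $N\ge1$ and $0<\delta\le\delta_0$, some weight supported in $\{|z|\le1,\ |y|\ge\delta\}$ satisfies
\[
|\cE_{p_1,p_2,N}|\ge c\min\{N,\ \log(1/\delta)\}.
\]
\end{thm}

For the elliptic Ginibre ensemble, rescaled to a bounded droplet, the correction stays bounded by the expansions in \cite{ABO25}. The following example, verified in Appendix~\ref{app}, shows that this is not a consequence of the recurrence.

\begin{ex}\label{ex}
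For all $N\ge1$ and $0<\varepsilon\le1$ there is a weight supported in $\{|z|\le3\}$ with $zp_k=p_{k+1}+p_{k-1}$, for which \eqref{eta} holds with $\eta=c\sqrt\varepsilon/N$ and
\[
\cE_{1,1,N}=\tfrac94\min\{2N,\ \log_4(1/\varepsilon)\}+O(1).
\]
The constants are absolute. Thus, for large $N$ and $\varepsilon\le1/N$, the bound \eqref{main} is attained even within the class of weights treated in \cite{ABO25}.
\end{ex}

\subsection*{Plan of the paper}
Section~\ref{sec:prelim} expresses both ensembles through the operators $T_f$ and proves the matrix estimate on which the argument rests, Proposition~\ref{prop:matrix}. Section~\ref{sec:proofs} contains the proofs of the results above. For Theorem~\ref{thm:bound}, we show that inserting a regularised point charge changes $Y$ only by a matrix of bounded rank and one of small trace norm. Jensen's inequality then bounds the correction for the potential of this charge, and smooth functions are superpositions of such potentials up to a small error. Appendix~\ref{app} treats Example~\ref{ex}.

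\section{Preliminaries}\label{sec:prelim}

From now on $n=2N$. We write $\|\cdot\|_1$ and $\|\cdot\|_2$ for the trace and Hilbert--Schmidt norms. We shall also use \eqref{toeplitz} for measures $\nu$ with finite moments and a positive density with respect to $\mu$, which need not be symmetric. In that case we write $Y(\nu)$, and we put
\[
\ell(\nu):=\max_{0\ne g\in\cP_n}\|zg\|_\nu/\|g\|_\nu .
\]
Note that $\|Y(\nu)\|\le\ell(\nu)$.

\subsection{Integrable structure of the two ensembles}

Call $f$ \emph{even} if $f(\bar z)=f(z)$ and \emph{odd} if $f(\bar z)=-f(z)$. The substitution $z\mapsto\bar z$ shows that, in the basis $p_k/\sqrt{h_k}$, the matrix of $T_f$ is symmetric for even $f$ and antisymmetric for odd $f$. In particular, the Hermitian matrix $Y$ is purely imaginary.

\begin{lem}\label{lem:det}
The operator $Y$ is invertible. For $u$ and $f$ of polynomial growth,
\begin{gather}
\E_n^{\C}\prod_ju(z_j)=\det T_u,\label{andreief}\\
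\Big(\E_N^{\HH}\prod_ju(z_j)\Big)^2=\frac{\det T_{yu}}{\det Y}\qquad\text{if $u$ is even},\label{debruijn}\\
2\,\E_N^{\HH}\sum_jf(z_j)=\Tr(Y^{-1}T_{yf}),\qquad \cE_N(f)=\Tr\big(Y^{-1}Py(1-P)fP\big).\label{trace}
\end{gather}
\end{lem}

\begin{proof}
Formula \eqref{andreief} is Andr\'eief's identity, and needs no symmetry. The integrand in \eqref{sympl} is the Vandermonde determinant of $z_1,\bar z_1,\dots,z_N,\bar z_N$ times $\prod_j(z_j-\bar z_j)$. By de Bruijn's formula \cite{dB55}, $Z_N^{\HH}(u\mu)$ is $N!$ times the Pfaffian of the matrix
\[
\int(z^j\bar z^k-z^k\bar z^j)(z-\bar z)u\,d\mu=4i\langle yuz^j,z^k\rangle,\qquad 0\le j,k<n.
\]
Since $Z_N^{\HH}(\mu)>0$, squaring gives $\det Y\ne0$ and \eqref{debruijn}.

Differentiating with $u=1+tf$ at $t=0$ gives $\E_n^{\C}\sum f(z_j)=\Tr T_f$, and the first identity in \eqref{trace} for even $f$. For odd $f$ both sides of that identity vanish: the left by symmetry, and the right because $Y^{-1}$ is antisymmetric and $T_{yf}$ is symmetric. The second identity follows from $T_{yf}-YT_f=Py(1-P)fP$.
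\end{proof}

The use of a determinant to link the symplectic and unitary partition functions is familiar from the Hermitian theory, see \cite{CDG07}.

\subsection{The truncated multiplication operator}

The next lemma is a finite dimensional version of the argument behind the Berger--Shaw theorem \cite{BS73}. See \cite{Pu20} for the use of that theorem with planar orthogonal polynomials, and \cite[Lemma 4.1]{Ha18} for \eqref{lip} on the real line.

\begin{lem}\label{lem:comm}
Let $H=T_z$, formed with respect to $\nu$. Then $H^*H-HH^*=D-\xi\xi^*$, where $D\ge0$ and $\xi$ is a vector with $\|\xi\|\le\ell(\nu)$. For real Lipschitz $f$,
\begin{equation}\label{lip}
\|(1-P)fP\|_2\le\ell(\nu)\Lip(f).
\end{equation}
\end{lem}

\begin{proof}
The operator $(1-P)zP$ vanishes on $\cP_{n-1}$ and has norm at most $\ell(\nu)$. Hence $T_{|z|^2}-H^*H=P\bar z(1-P)zP=\xi\xi^*$ with $\|\xi\|\le\ell(\nu)$. Also $D:=T_{|z|^2}-HH^*=Pz(1-P)\bar zP\ge0$. If $P(z,w)$ is the kernel of $P$, then
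\begin{align*}
\|(1-P)fP\|_2^2&=\frac12\iint|f(z)-f(w)|^2|P(z,w)|^2\,d\nu(z)\,d\nu(w),\\
\|\xi\|^2=\Tr(T_{|z|^2}-H^*H)&=\frac12\iint|z-w|^2|P(z,w)|^2\,d\nu(z)\,d\nu(w).
\end{align*}
Comparing the two gives \eqref{lip}.
\end{proof}

\begin{lem}\label{lem:inverse}
If $\ell(\mu)\le1$ and \eqref{eta} holds, then $\|Y^{-1}\|\le\eta^{-2}$. Consequently, for real Lipschitz $f$,
\begin{equation}\label{crude}
|\cE_N(f)|\le\eta^{-2}\Lip(f).
\end{equation}
\end{lem}

\begin{proof}
As $Y^2$ is a real matrix, the least singular value of $Y$ is attained at a real polynomial $v\ne0$. Either $v$ has odd degree $n-1$, and hence a real zero, or $\deg v\le n-2$. In both cases $v=(\alpha z+\beta)g$, with $g\in\cP_{n-1}$ and real $\alpha,\beta$ satisfying $\alpha^2+\beta^2=1$. Put $\tilde v=(\beta z-\alpha)g$. Since $\im[(\alpha z+\beta)(\beta\bar z-\alpha)]=-y$, we have
\[
\|Yv\|\,\|\tilde v\|\ge|\im\langle yv,\tilde v\rangle|=\|yg\|^2\ge\eta^2\|g\|^2.
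\]
On the other hand, $2\|v\|\|\tilde v\|\le\|v\|^2+\|\tilde v\|^2=\|zg\|^2+\|g\|^2\le2\|g\|^2$. Thus $\|Yv\|\ge\eta^2\|v\|$. Now \eqref{crude} follows from \eqref{trace} and from \eqref{lip}, applied to $y$ and to $f$.
\end{proof}

The bound \eqref{crude} is already free of $N$. The task is to replace $\eta^{-2}$ by a logarithm.

\subsection{Matrices that are hyponormal up to rank one}

\begin{prop}\label{prop:matrix}
Let $B$ be a square matrix with $B^*B-BB^*=D-\xi\xi^*$, where $D\ge0$ and $\|\xi\|\le15$. Let $Y=(B-B^*)/2i+y_0$ with $y_0\in\mathbb R$, and let $0<\rho\le1$. Then
\begin{equation}\label{Yrho}
(B^*B+\rho^2)^{-1/2}\,(B^*YB+\rho^2Y)\,(B^*B+\rho^2)^{-1/2}
\end{equation}
is unitarily equivalent to $Y+F+V$, where $F,V$ are Hermitian, $\operatorname{rank}F\le C$ and $\|V\|_1\le C\rho^{1/4}$. The constant $C$ is absolute.
\end{prop}

\begin{proof}
Adding a small real multiple of the identity to $B$ changes neither $Y$ nor $J:=B^*B-BB^*$. By compactness we may therefore assume that $B$ is invertible. Since $\Tr J=0$, we have $\Tr D=\|\xi\|^2$ and $\|J\|_1\le C$. Call a matrix \emph{$t$-small} if it is the sum of a matrix of rank at most $C$ and a matrix of trace norm at most $Ct$.

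\smallskip
\emph{Step 1: an identity.} Write $B=W\Lambda$ with $W$ unitary and $\Lambda>0$. Set
\[
Y'=W^*YW,\qquad\Theta=Y'-Y,\qquad K=\tfrac i2W^*J,\qquad\Gamma=(\Lambda+i\rho)^{-1}.
\]
From $YB-BY=\frac i2J$ we get $Y'\Lambda-\Lambda Y=K$. Adding this equation to its adjoint gives
\begin{equation}\label{sylvester}
\Lambda\Theta+\Theta\Lambda=K+K^*.
\end{equation}
The matrix \eqref{Yrho} is unitarily equivalent to $\widetilde Y=\Gamma^*(\Lambda Y'\Lambda+\rho^2Y)\Gamma$. Subtract $Y'=\Gamma^*(\Lambda-i\rho)Y'(\Lambda+i\rho)\Gamma$ and use $\Lambda Y'-Y'\Lambda=\Lambda\Theta-K$. This yields
\begin{equation}\label{identity}
\widetilde Y-Y'=\Gamma^*\big(-\rho^2\Theta-i\rho\Lambda\Theta+i\rho K\big)\Gamma=-i\rho\,\Theta\Gamma+i\rho\,\Gamma^*K\Gamma.
\end{equation}
It suffices to show that both terms on the right are $\rho^{1/4}$-small, since we may then take Hermitian parts and conjugate by $W$.

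\smallskip
\emph{Step 2: diagonal blocks of $K$.} For $s>0$, let $\Pi_s$ be the spectral projection of $\Lambda$ for $[0,s]$. Put $X_0=BB^*+s^2$ and $X_1=B^*B+s^2$. Since $X_0\le X_1+\xi\xi^*$,
\begin{equation}\label{resolvent}
X_0^{-1}\ge(X_1+\xi\xi^*)^{-1}=X_1^{-1}-\xi'\xi'^*
\end{equation}
for some vector $\xi'$. So the Hermitian matrix $X_0^{-1}-X_1^{-1}$ has at most one negative eigenvalue. It has trace zero and norm at most $s^{-2}$, and hence trace norm at most $2s^{-2}$. Now $J=X_0(X_0^{-1}-X_1^{-1})X_1$, so that
\[
K=\tfrac i2(\Lambda^2+s^2)W^*(X_0^{-1}-X_1^{-1})(\Lambda^2+s^2).
\]
Therefore
\begin{equation}\label{diag}
\|\Pi_sK\Pi_s\|_1\le4s^2\qquad(s>0).
\end{equation}

\emph{Step 3: the matrices $\rho\Gamma^*K$, $\rho K^*\Gamma$ and $\rho K\Gamma$ are $\rho^{1/2}$-small.} Take $s=\rho$ above, and let $t_1\ge t_2\ge\dots\ge0$ be the eigenvalues of $D^{1/2}X_0^{-1}D^{1/2}$. As $\det X_0=\det X_1$,
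\[
\prod_j(1+t_j)=\frac{\det(X_0+D)}{\det X_0}=\frac{\det(X_1+\xi\xi^*)}{\det X_1}\le1+\frac{\|\xi\|^2}{\rho^2}.
\]
Hence $(\sum_{j\ge2}t_j)^2\le2\sum_{i<j}t_it_j\le C\rho^{-2}$. So, after a matrix of rank one is removed, $\rho X_0^{-1/2}D^{1/2}$ has Hilbert--Schmidt norm at most $C\rho^{1/2}$. By \eqref{resolvent} and interlacing, the same holds for $\rho D^{1/2}X_1^{-1/2}$ after a matrix of rank two is removed.

Since $\|D^{1/2}\|_2\le C$, both $\rho X_0^{-1/2}J$ and $\rho JX_1^{-1/2}$ are $\rho^{1/2}$-small. Up to unitary factors these are $2\rho\Gamma^*K$ and $2\rho K\Gamma$. Finally, $\rho K^*\Gamma$ is the adjoint of $\rho\Gamma^*K$.

\smallskip
\emph{Step 4: small singular values.} Let $\Pi',\Pi''$ be spectral projections of $\Lambda$, with $\Lambda\ge s$ on the range of at least one of them. By \eqref{sylvester}, $\Theta=\int_0^\infty e^{-t\Lambda}(K+K^*)e^{-t\Lambda}\,dt$. Using also $\|\rho\Gamma\|\le1$, we find
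\begin{equation}\label{block}
\begin{split}
\|\Pi'\Theta\Pi''\|_1&\le s^{-1}\|\Pi'(K+K^*)\Pi''\|_1,\\
\|\Pi'\rho\Gamma^*K\Gamma\Pi''\|_1&\le s^{-1}\|\Pi'K\Pi''\|_1.
\end{split}
\end{equation}
Let $U$ be either $\Theta$ or $\rho\Gamma^*K\Gamma$. By \eqref{diag} and \eqref{block}, the matrix
\[
\Pi_sU\Pi_s-\Pi_{s/2}U\Pi_{s/2}=(\Pi_s-\Pi_{s/2})U\Pi_s+\Pi_{s/2}U(\Pi_s-\Pi_{s/2})
\]
has trace norm at most $Cs$. Put $r=\rho^{1/4}$, $\Pi=\Pi_r$ and $\Pi^\perp=1-\Pi$. Since $\Pi_s=0$ for small $s$, summing over $s=2^{-j}r$ gives
\begin{equation}\label{low}
\|\Pi\Theta\Pi\|_1+\|\Pi\rho\Gamma^*K\Gamma\Pi\|_1\le Cr.
\end{equation}

\emph{Step 5: the remaining blocks.} We have $\|\Gamma\Pi^\perp\|\le1/r$ and $\rho^{1/2}/r=r$. By Step 3,
\[
\rho\Gamma^*K\Gamma-\Pi\rho\Gamma^*K\Gamma\Pi=(\rho\Gamma^*K)\Gamma\Pi^\perp+\Pi^\perp\Gamma^*(\rho K\Gamma)\Pi
\]
is $r$-small. By \eqref{low}, so is $\rho\Gamma^*K\Gamma$.

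For the other term of \eqref{identity}, we use \eqref{sylvester} to write
\begin{align*}
\rho\Theta\Gamma={}&(\Pi\Theta\Pi)\rho\Gamma+(\Pi\Theta\Pi^\perp)\rho\Gamma\\
&+\Lambda^{-1}\Pi^\perp\rho(K+K^*)\Gamma-\Lambda^{-1}\Pi^\perp\Theta\,(\rho\Lambda\Gamma).
\end{align*}
The first term has trace norm at most $Cr$ by \eqref{low}. The third is $r$-small by Step 3. By \eqref{block}, $\|\Pi^\perp\Theta\|_1=\|\Theta\Pi^\perp\|_1\le C/r$. Since $\|\Lambda\Gamma\|\le1$, the second and fourth terms have trace norm at most $C\rho/r^2\le Cr$. Thus $\rho\Theta\Gamma$ is $r$-small as well.
\end{proof}

\section{Proofs}\label{sec:proofs}

\subsection{Proof of Theorem~\ref{thm:exact}}

Let $f=z^{p_1}\bar z^{p_2}$. By orthogonality,
\[
\bG^{p_1,p_2}_{j,k}=\langle fp_k,p_j\rangle,\qquad\bS^{p_1,p_2}_{j,k}=2i\langle yfp_k,p_j\rangle.
\]
The one-point function of the complex ensemble is $\omega\sum_{k<N}|p_k|^2/h_k$, which gives \eqref{exactC}.

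Let $\mathbf h=\operatorname{diag}(h_0,\dots,h_{n-1})$. In the basis $(p_k)$, the operators $2iY$ and $2iT_{yf}$ have matrices $\mathbf h^{-1}\bS$ and $\mathbf h^{-1}\bS^{p_1,p_2}$. So Lemma~\ref{lem:det} gives the invertibility, \eqref{exactH} and \eqref{exactE}. Finally,
\[
(1-P)z^pp_k=\sum_{l=n}^{k+p}(A^p)^l_k\,p_l,\qquad Y^{-1}P(yp_l)=\sum_{k<n}\theta_{k,l}\,p_k.
\]
Inserting these in \eqref{exactE} gives \eqref{exactHol}. \qed

\subsection{Proof of Theorem~\ref{thm:bound}}

By dilation we may assume $R=1$, so that $\eta\le1$. In this subsection $C$ denotes absolute constants. Fix $\zeta\in\C$ with $|\zeta|\le3$, and set
\[
\rho=\eta^8,\qquad a(z)=a_\zeta(z)=|z-\zeta|^2+\rho^2,\qquad b=a_\zeta\,a_{\bar\zeta}.
\]
The function $b$ is even.

\begin{lem}\label{lem:radius}
Each of the measures $\mu$, $a^{\pm1}\mu$ and $b^{\pm1}\mu$ has $\ell\le15$.
\end{lem}

\begin{proof}
Both $a$ and $b$ are sums of squared moduli of polynomials of degree at most two. So \eqref{R} gives $\ell\le1$ for $\mu$, $a\mu$ and $b\mu$.

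For any $\nu$ and $g\in\cP_n$, the Cauchy--Schwarz inequality gives
\[
\|g\|_\nu^2\le\|g\|_{a\nu}\|g\|_{\nu/a}\le(\ell(\nu)+4)\|g\|_\nu\|g\|_{\nu/a}.
\]
Hence $\|(z-\zeta)g\|_{\nu/a}\le\|g\|_\nu\le(\ell(\nu)+4)\|g\|_{\nu/a}$, and so $\ell(\nu/a)\le\ell(\nu)+7$. We apply this with $\zeta$ and then with $\bar\zeta$.
\end{proof}

Write $Z(\nu)=Z_n^{\C}(\nu)$, and define a truncated logarithmic determinant by
\[
\Phi(\nu):=\Tr\varphi(Y(\nu)),\qquad\varphi(t):=\log\min\big\{\max\{|t|,\eta^2\},15\big\}.
\]
The function $\varphi$ has Lipschitz constant $\eta^{-2}$ and total variation $2\log(15/\eta^2)$.

\begin{lem}\label{lem:charge}
If $\ell(\nu)\le15$, then
\begin{align}
Z(a\nu)\,Z(\nu/a)&\le C\rho^{-2}Z(\nu)^2,\label{chargeC}\\
|\Phi(a\nu)-\Phi(\nu)|&\le C\log(2/\eta).\label{chargeH}
\end{align}
\end{lem}

\begin{proof}
All operators and norms are formed with respect to $\nu$. Let $L:\cP_{n-1}\to\cP_n$ be multiplication by $z-\zeta$. For $v\in\cP_n$,
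\[
\rho^2\big\langle(LL^*+\rho^2)^{-1}v,v\big\rangle=\min_{g\in\cP_{n-1}}\big(\|v-Lg\|^2+\rho^2\|g\|^2\big)\ge\rho^2\int\frac{|v|^2}{a}\,d\nu,
\]
where the inequality comes from minimising pointwise. Thus $T_{1/a}\le(LL^*+\rho^2)^{-1}$, and
\[
\det T_{1/a}\le\rho^{-2}\det(L^*L+\rho^2)^{-1}.
\]
Now $L^*L+\rho^2$ is the compression of the positive operator $T_a$ to the hyperplane $\cP_{n-1}$. Hence $\det T_a\le\|T_a\|\det(L^*L+\rho^2)$. As $\|T_a\|\le C$, \eqref{chargeC} follows from \eqref{andreief}.

Next let $B=T_z-\zeta$. The eigenvalues of $Y(a\nu)$ are the min--max values on $\cP_n$ of the first of the quotients
\[
\frac{\langle T_{ya}v,v\rangle}{\langle T_av,v\rangle},\qquad
\frac{\langle(B^*YB+\rho^2Y)v,v\rangle}{\langle(B^*B+\rho^2)v,v\rangle},
\]
and the eigenvalues of \eqref{Yrho} are those of the second. The quotients coincide on $\cP_{n-1}$, where $Bv=(z-\zeta)v$. So the two eigenvalue counting functions differ by at most one.

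By Lemma~\ref{lem:comm}, Proposition~\ref{prop:matrix} applies to $B$. Hence the counting functions of $Y(a\nu)$ and $Y(\nu)+V$ differ by at most $C$, for a Hermitian $V$ with $\|V\|_1\le C\rho^{1/4}=C\eta^2$. Integrating their difference against $\varphi'$ gives
\[
|\Phi(a\nu)-\Tr\varphi(Y(\nu)+V)|\le C\log(15/\eta^2).
\]
By Lidskii's inequality, the ordered eigenvalues of $Y(\nu)+V$ and $Y(\nu)$ differ by at most $\|V\|_1$ in total. Removing $V$ therefore changes the trace by at most $\eta^{-2}\|V\|_1\le C$. This proves \eqref{chargeH}.
\end{proof}

\begin{lem}\label{lem:potential}
For all $|\zeta|\le3$ we have $|\cE_N(\log a_\zeta)|\le C\log(2/\eta)$.
\end{lem}

\begin{proof}
Let $u$ be $b$ or $1/b$. Note that $Y(u\mu)=T_u^{-1}T_{yu}$. Jensen's inequality and Lemma~\ref{lem:det} give
\begin{align*}
2\,\E_N^{\HH}\sum_j\log u(z_j)&\le\log\det T_u+\log|\det Y(u\mu)|-\log|\det Y(\mu)|,\\
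-\E_n^{\C}\sum_j\log u(z_j)&\le\log\det T_{1/u}.
\end{align*}
By Lemma~\ref{lem:inverse}, $\log|\det Y(\mu)|=\Phi(\mu)$. By Lemma~\ref{lem:radius}, $\log|\det Y(u\mu)|\le\Phi(u\mu)$. Adding the two inequalities, we obtain
\begin{equation}\label{jensen}
\cE_N(\log u)\le\log\frac{Z(b\mu)Z(\mu/b)}{Z(\mu)^2}+\Phi(u\mu)-\Phi(\mu).
\end{equation}

We have $|\Phi(u\mu)-\Phi(\mu)|\le C\log(2/\eta)$ by two applications of \eqref{chargeH}. For $u=b$ we use $(\nu,\zeta)=(\mu,\zeta)$ and $(a\mu,\bar\zeta)$. For $u=1/b$ we use $(\mu/a,\zeta)$ and $(\mu/b,\bar\zeta)$.

By Cauchy--Schwarz and the symmetry of $\mu$, we have $Z(b^{\pm1}\mu)\le Z(a^{\pm2}\mu)$. Multiplying \eqref{chargeC} for $\nu=a\mu,\ \mu,\ \mu,\ \mu/a$ gives
\[
Z(a^2\mu)\,Z(a^{-2}\mu)\le C\rho^{-8}Z(\mu)^2.
\]
So the right side of \eqref{jensen} is at most $C\log(2/\eta)$ for both choices of $u$. By symmetry, the left side is $\pm2\cE_N(\log a_\zeta)$.
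\end{proof}

We now prove \eqref{smooth}. The function
\[
\kappa(z)=\frac1{4\pi}\Delta\log(|z|^2+\rho^2)=\frac{\rho^2}{\pi(|z|^2+\rho^2)^2}
\]
is a probability density with $\int|z|\kappa(z)\,d^2z=\pi\rho/2$. Hence
\[
f*\kappa=\frac1{4\pi}\int_{|\zeta|\le3}\Delta f(\zeta)\log a_\zeta\,d^2\zeta,\qquad
\Lip(f-f*\kappa)\le C\rho\|\nabla^2f\|_\infty.
\]
The functional $\cE_N$ is integration against a signed measure with finite moments, so Fubini's theorem applies. Lemma~\ref{lem:potential} and \eqref{crude} give
\[
|\cE_N(f)|\le|\cE_N(f*\kappa)|+|\cE_N(f-f*\kappa)|\le C\|\nabla^2f\|_\infty\big(\log(2/\eta)+\eta^6\big),
\]
which is \eqref{smooth}.

It remains to pass to moments. Let $k=N+p$. Iterating the first inequality in \eqref{R} gives
\[
\E_n^{\C}\sum_j|z_j|^{2k}=\sum_{j<n}\|z^kp_j\|^2/h_j\le2N.
\]
In the symplectic ensemble, the conditional law of $z_1$ given the other points is proportional to $y^2|g|^2d\mu$, where $g(z)=\prod_{j\ge2}(z-z_j)(z-\bar z_j)$. So the second inequality in \eqref{R} gives $\E_N^{\HH}\sum_j|z_j|^{2k}\le N$. Since $|z|^p\le1+|z|^{2k}$, we get $|\cE_{p_1,p_2,N}|\le8N$.

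By symmetry, $\cE_{p_1,p_2,N}=\cE_N(f)$ with $f=\re(z^{p_1}\bar z^{p_2})$. Fix a smooth $\psi:\C\to[0,1]$ that equals $1$ for $|z|\le2$ and $0$ for $|z|\ge3$. Then $|(1-\psi)f|\le2^{p-2k}|z|^{2k}$, so
\[
|\cE_N((1-\psi)f)|\le4N\cdot4^{-N}\le1.
\]
By \eqref{smooth}, $|\cE_N(\psi f)|\le C_p\log(2/\eta)$. This proves \eqref{main}. \qed

\subsection{Proof of Corollary~\ref{cor:examples}}

In (i), $R$ and $\eta$ can be chosen independent of $N$. For (ii) and (iii), we find a fixed $R$ satisfying \eqref{R}, and $\delta\ge cN^{-C}$, such that
\begin{equation}\label{strip}
\int_{|z|\le2R,\ |y|\le\delta}|g|^2\,d\mu\le\tfrac12\|g\|^2\qquad(g\in\cP_n).
\end{equation}
By \eqref{R}, the region $|z|>2R$ carries at most a quarter of $\|g\|^2$. So \eqref{strip} implies \eqref{eta} with $\eta=\delta/2$, and Theorem~\ref{thm:bound} gives the claim.

(ii) Let $\mathbb D=\{|z-2i|\le1\}$ and $\deg g\le d=3N+p$. Expanding $g$ in powers of $z-2i$ gives
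\[
|g(z)|^2\le(d+1)^2(2+|z|)^{2d}\int_{\mathbb D}|g|^2dA\le e^{CN}(2+|z|)^{2d}\min\{\|g\|^2,\|yg\|^2\}.
\]
By the growth of $Q$, there is $R_0\ge1$, independent of $N$, with
\[
\int_{|z|>R_0}|z|^4|g|^2d\mu\le\min\{\|g\|^2,\|yg\|^2\}.
\]
So \eqref{R} holds with $R^2=R_0^2+1$. Let $\alpha$ be a H\"older exponent of $Q$ on $\{|z|\le2R+1\}$. There, $NQ$ oscillates by $O(1)$ on discs of radius $N^{-1/\alpha}$. The sub-mean value inequality gives $|g|^2\omega\le CN^{2/\alpha}\|g\|^2$ for $|z|\le2R$, and \eqref{strip} follows with $\delta=cN^{-2/\alpha}$.

(iii) Take $R=\sup_\Omega|z|$. We use Markov's inequality for a continuum \cite{Po59}: $\sup_\Omega|g'|\le C(\deg g)^2\sup_\Omega|g|$, with $C$ depending on $\Omega$. By convexity, $|g|\ge\frac12\sup_\Omega|g|$ on a subset of $\Omega$ of area at least $cN^{-4}$. By H\"older's inequality and $\omega^{-s}\in L^1(\Omega)$, this subset has $\mu$-measure at least $cN^{-C}$. Hence $\sup_\Omega|g|^2\le CN^C\|g\|^2$. Since $\omega^{1+s}\in L^1(\Omega)$, we also have $\mu(|y|\le\delta)\le C\delta^{s/(1+s)}$, and \eqref{strip} follows. \qed

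\subsection{Proof of Theorem~\ref{thm:sharp}}

Here constants depend only on $p_1,p_2$. The polynomial $f=\re(z^{p_1}\bar z^{p_2})$ is nonzero and vanishes at the origin. Replacing $f$ by $-f$ if necessary, choose $\gamma>0$ and a closed disc $\Omega_2\subset\{|z|\le\frac12,\ y>0\}$ on which $f\ge2\gamma$. Choose $0<r\le\frac18$ with $|f|\le\gamma$ for $|z|\le4r$. For $\delta\le r$, let $\Omega_1=[0,r]\times[\delta,2\delta]$. Let $\sigma_i$ be the uniform probability measure on the union of $\Omega_i$ and its mirror image, and put
\[
\mu_0=\sigma_1+\delta\sigma_2,\qquad m=\min\{N,\lfloor c_0\log(1/\delta)\rfloor\}.
\]
The small constant $c_0$ is fixed below, and then $\delta_0\le r$ is chosen so that $m\ge1$.

\smallskip
\emph{Step 1: the ensembles of $\mu_0$ with $2m$ and $m$ points.} By Jensen's inequality and $|z-w|\ge|\re(z-w)|$, we have, uniformly in $\delta$,
\[
Z_{2m}^{\C}(\mu_0)\ge Z_{2m}^{\C}(\sigma_1)\ge e^{-Cm^2},\qquad
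Z_m^{\HH}(\mu_0)\ge\delta^mZ_m^{\HH}(\sigma_2)\ge\delta^me^{-Cm^2}.
\]
All distances within the support are at most $1$. So the configurations with exactly $k$ points in $\operatorname{supp}\sigma_2$ contribute at most $\binom{2m}k\delta^k$ to $Z_{2m}^{\C}(\mu_0)$. Those with exactly $k$ points in $\operatorname{supp}\sigma_1$ contribute at most $\binom mk(16\delta^2)^k\delta^{m-k}$ to $Z_m^{\HH}(\mu_0)$.

Let $\varepsilon=\gamma/11$. In both cases the event $k\ge\varepsilon m$ has probability at most $e^{Cm^2}\delta^{\varepsilon m}$. Since $\delta\le e^{-m/c_0}$, this is at most $\varepsilon$ once $c_0$ is small enough. The mean of $k$ is then at most $3\varepsilon m$ in the complex ensemble and $2\varepsilon m$ in the symplectic one. As $|f|\le1$ on the support,
\[
\E_{2m}^{\C}\sum_jf(z_j)\le(2\gamma+3\varepsilon)m,\qquad2\,\E_m^{\HH}\sum_jf(z_j)\ge(4\gamma-8\varepsilon)m.
\]
Thus $\cE_m(f)\ge\gamma m$ for the measure $\mu_0$.

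\smallskip
\emph{Step 2: freezing the other points.} If $N>m$, choose distinct $\zeta_1,\dots,\zeta_{N-m}$ in $\{|z|<1,\ y>\frac12\}$, and let $g(z)=\prod_j(z-\zeta_j)(z-\bar\zeta_j)$. Let $\mu_t$ consist of $|g|^{-2}\mu_0$ together with an atom of mass $t$ at each zero of $g$.

In the complex ensemble of $\mu_t$, each atom holds at most one point. In the symplectic ensemble, each conjugate pair of atoms holds at most one point. As $t\to\infty$, the configurations in which all these places are occupied dominate. In both ensembles, the occupied atoms multiply the weight of each remaining point by $|g|^2$. So the remaining points form the ensembles of Step 1. The atoms contribute $2\sum_jf(\zeta_j)$ to each of the two terms of $\cE_N(f)$, and these contributions cancel.

Hence $\cE_N(f)>\gamma m/2$ for $\mu_t$ when $t$ is large. The correction depends continuously on finitely many moments of the measure. We may therefore spread the atoms symmetrically over small discs, which produces the required weight. \qed

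\appendix

\section{Verification of Example~\ref{ex}}\label{app}

Let $\sigma$ be a finite measure with compact support in $[1,\infty)$. Let $\mu$ be the image of $|w-w^{-1}|^2d\sigma(r)\,d\vartheta/2\pi$, where $w=re^{i\vartheta}$, under $z=w+w^{-1}$. Integration in $\vartheta$ shows that the orthogonal polynomials are the Chebyshev polynomials:
\[
p_k(z)=\frac{w^{k+1}-w^{-k-1}}{w-w^{-1}},\qquad h_k=\int(r^{2k+2}+r^{-2k-2})\,d\sigma(r).
\]
They satisfy $zp_k=p_{k+1}+p_{k-1}$, with $p_{-1}=0$.

We let $\sigma$ have mass $1$ at $r=1$ and mass $\varepsilon$ at $r=2$. Spreading these masses over short intervals gives a weight supported in $\{|z|\le3\}$ with the same $p_k$. This changes the quantities below by arbitrarily little, so it suffices to treat the atomic $\sigma$.

We have $h_k=2+\varepsilon(4^{k+1}+4^{-k-1})$. For $k\ge1$ it follows that $\|zp_k\|^2=h_{k+1}+h_{k-1}=\frac{17}4h_k-\frac92$. Hence, uniformly in $\varepsilon\le1$,
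\[
M^{\C}_{1,1,2N}=\frac{17}2N-\frac92\sum_{k<2N}\frac1{h_k}+O(1)=\frac{17}2N-\frac94\min\Big\{2N,\log_4\frac1\varepsilon\Big\}+O(1).
\]
Put $d_k=\bS_{k+1,k}=h_{k+1}-h_k=3\varepsilon(4^{k+1}-4^{-k-2})$. By Remark~\ref{rem:three}, for $k\ge1$ we have $\lambda_{k-1}=d_{2k-1}/d_{2k-2}$ and
\[
zq_{2k+1}=p_{2k+2}+p_{2k},\qquad zq_{2k}\in p_{2k+1}+(1+\lambda_{k-1})p_{2k-1}+\cP_{2k-2}.
\]
In the basis $(q_k)$, the $k$-th block therefore contributes
\[
\frac{d_{2k+1}-d_{2k}+(1+\lambda_{k-1})d_{2k-1}}{d_{2k}}=\frac{17}4+O(16^{-k})
\]
to \eqref{exactH}, while the block $k=0$ contributes $(d_1-d_0)/d_0$. None of these ratios depends on $\varepsilon$. Thus $2M^{\HH}_{1,1,N}=\frac{17}2N+O(1)$, which gives the stated value of $\cE_{1,1,N}$.

Finally, let $g\in\cP_{2N}$. On $|w|=2$, the function $\hat g=(w-w^{-1})\,g(w+w^{-1})$ is a trigonometric polynomial of degree at most $2N$, and $y=\frac32\sin\vartheta$. Let $I$ be the mean of $|\hat g|^2$ on this circle. Since $|\hat g|^2\le(4N+1)I$, at least half of $I$ comes from the set $|y|\ge c/N$. Hence $\|yg\|^2\ge c\varepsilon N^{-2}I$. Expanding $g$ in the $p_k$ and using $h_k\le2(4^{k+1}+4^{-k-1})$ gives $\|g\|^2\le2I$. So \eqref{eta} holds with $\eta=c\sqrt\varepsilon/N$.

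\end{document}
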